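\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newcommand{\bR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\Aa}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\e}{\varepsilon}
\newcommand{\rdiv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Free boundary regularity for a $p$-Laplacian system]{A Direct Proof of Free Boundary Regularity for the Weakly Coupled $p$-Laplacian System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the regularity theorem of Fotouhi and Shahgholian for a Bernoulli type system driven by the $p$-Laplacian. The proof compares the energy of a minimizer with that of explicit barriers. It shows that the regular part of the free boundary is $C^{1,\alpha}$ for every $1<p<\infty$, with no accessibility assumption on the positivity set.
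\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}
Let $\Omega\subset\bR^n$ be open, $n\ge2$, and let $Q\in C^{0,\beta}(\Omega)$, $0<\beta\le1$, lie between two positive constants. We study local minimizers of
\[
J(\uu;\Omega)=\int_\Omega\sum_{i=1}^m|\nabla u^i|^p+Q^p\chi_{\{|\uu|>0\}}\,dx,\qquad 1<p<\infty,
\]
among maps $\uu=(u^1,\dots,u^m)$ with nonnegative components and given boundary values. The free boundary is $\Gamma(\uu)=\partial\{|\uu|>0\}\cap\Omega$. As in \cite{FS}, a point $x_0\in\Gamma(\uu)$ is \emph{regular} if for every $\e>0$ there are $r<1$, $\Aa\in\bR^m$ and a unit vector $\nu$ such that
\[
|r^{-1}\uu(x_0+rx)-(x\cdot\nu)_+\Aa|\le\e\quad\text{in }B_1 .
\]
The set of regular points is denoted by $\cR_\uu$.

The scalar problem goes back to \cite{AC} for $p=2$ and to \cite{DP} for general $p$. For systems with $p=2$, the regular part was treated in \cite{CSY,MTV} by reduction to a scalar problem, and in \cite{KL,DT} by the viscosity method of De Silva \cite{D}. For $p\ne2$, Fotouhi and Shahgholian \cite[Theorems 7.5 and 7.6]{FS} showed that $\cR_\uu$ is locally $C^{1,\alpha}$ if the positivity set is non-tangentially accessible (NTA), or if $p$ is close to $2$. In the second case they also obtained regularity of the whole free boundary for $n\le4$. Their proof combines the Alt--Caffarelli--Friedman formula, a construction of Harnack chains, the boundary Harnack principle of Lewis and Nystr\"om, and the scalar regularity theorem of \cite{FL}.

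Theorem \ref{thm:main} below contains all these conclusions of \cite{FS}, and its proof uses none of these four tools. It also removes both restrictions from the first conclusion: \emph{$\cR_\uu$ is locally $C^{1,\alpha}$ for every $1<p<\infty$}. To our knowledge this is new.

The proof rests on two observations. First, by Young's inequality, a minimizer obeys a comparison principle with barriers whose components have a common zero set. This replaces the viscosity formulation of the free boundary condition. Second, a flat minimizer can be trapped between barriers that solve the linearized problem \emph{with boundary values read off from the minimizer itself}. These values are uncontrolled only near an equator, which has zero harmonic measure. Hence the partial Harnack inequality of \cite{D,DT,FL} is not needed either.

Improvement of flatness by linearization is taken from \cite{D}. The linearized operator appears in \cite{FL}, and the splitting into one Neumann problem and several Dirichlet problems appears, for $p=2$, in \cite{DT}. Comparison with barriers through the energy was used for scalar problems in \cite{DS}; see also the energy difference formulas in \cite{AF}. Sections \ref{sec:reg}--\ref{sec:local} include short proofs of preliminary facts that have counterparts in \cite{AC,CSY,FS}. No result of \cite{FS} is used.

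\subsection{Notation}
We write $x=(x',x_n)$, $B_r^+=B_r\cap\{x_n>0\}$, $|\Aa|_p^p=\sum_i|a^i|^p$, and $\uu_{r,y}(x)=\uu(y+rx)/r$, $\uu_r=\uu_{r,0}$. We call
\[
q:=Q^p/(p-1)
\]
the \emph{weight}. The exponent $p$ ranges in a fixed compact interval $\cP\subset(1,\infty)$. A constant is \emph{universal} if it depends only on $n,m,\cP$.

We call $\uu$ a \emph{minimizer} in an open set $U$ if $J(\uu;B)\le J(\vv;B)$ for all balls $B\Subset U$ and all $\vv\in\uu+W_0^{1,p}(B;\bR^m)$ with nonnegative components. A \emph{local minimizer} in the sense of \cite{FS} is tested only against those $\vv$ for which $\|\nabla\uu-\nabla\vv\|_{L^p}+\|\chi_{\{|\uu|>0\}}-\chi_{\{|\vv|>0\}}\|_{L^1}$ is below a fixed threshold. It is a minimizer in every sufficiently small ball $B$, because for a competitor of lower energy this quantity is at most $CJ(\uu;B)^{1/p}+|B|$.

If $\uu$ is a minimizer, so is its \emph{normalized rescaling} $q(y)^{-1/p}\uu_{r,y}$, with weight $q(y+rx)/q(y)$.

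\subsection{Plan of the paper}
Section \ref{sec:reg} lists the classical estimates we use and deduces Lipschitz continuity. Section \ref{sec:comp} contains the comparison principle (Lemma \ref{lem:comp}) and nondegeneracy. Blow-up limits are studied in Section \ref{sec:local}. The main step is the improvement of flatness (Proposition \ref{prop:flat}) in Section \ref{sec:flat}. The regularity theorem (Theorem \ref{thm:main}) is proved in Section \ref{sec:FB}. Two elementary estimates are placed in the Appendix.

\section{Regularity of local minimizers}\label{sec:reg}

Besides linear elliptic theory, we use the following classical results.

\begin{enumerate}
\item[(H)] Let $0\le v\in W^{1,p}(B_{2r})$ and $\mu>0$. Suppose that
\[
\int_{\{\eta\ne0\}}|\nabla v|^p\le\int_{\{\eta\ne0\}}\big(|\nabla(v+\eta)|^p+\mu^p\big)
\]
for all compactly supported $\eta\in W^{1,p}(B_{2r})$. Then $v$ is a quasi-minimum of $\int|\nabla v|^p+\mu^p$. Hence it is continuous and $\sup_{B_r}v\le C(\inf_{B_r}v+\mu r)$; see \cite{DBT} and \cite[Chapter 7]{G}.
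\item[(R)] If $w$ is $p$-harmonic in $B_1$, then $\|w\|_{C^{1,\gamma}(B_{3/4})}\le C\|w\|_{L^\infty(B_1)}$ for some $\gamma\in(0,1)$; see \cite{DB,L}.
\end{enumerate}
The constants $C,\gamma$ depend only on $n$ and $\cP$. Their uniformity in $p$ matters only in part (ii) of Theorem \ref{thm:main}. We also use the comparison principle for $\Delta_p$, and the fact that a $p$-harmonic function in $B_r^+$ vanishing continuously on $\{x_n=0\}$ has a $p$-harmonic odd extension \cite{M}.

\begin{lemma}\label{lem:lip}
A minimizer $\uu$ is continuous. Each $u^i$ is $p$-subharmonic, and is $p$-harmonic in $\{|\uu|>0\}$. If $\uu$ is a minimizer in $B_R$ with $q\le2$ and $\uu(0)=0$, then $|\nabla\uu|\le C$ in $B_{R/8}$, with $C$ universal.
\end{lemma}

\begin{proof}
Let $\eta$ have compact support in a ball. Replacing $u^i$ by $(u^i+\eta)_+$ gives
\begin{equation}\label{eq:quasi}
\int_{\{\eta\ne0\}}|\nabla u^i|^p\le\int_{\{\eta\ne0\}}|\nabla(u^i+\eta)|^p+\int_{\{\eta>0,\ \uu=0\}}Q^p .
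\end{equation}
So (H) applies, and $\uu$ is continuous. The last integral vanishes if $\eta\le0$, or if $\eta$ is supported in $\{|\uu|>0\}$. This proves the second assertion.

For the third, let $x\in B_{R/8}$ have distance $d>0$ from $\{\uu=0\}$. By (H), $u^i\le Cd$ in $B_{2d}(x)$. By (R) in $B_d(x)$, $|\nabla u^i(x)|\le C$. Finally, $\nabla\uu=0$ a.e.\ on $\{\uu=0\}$.
\end{proof}

\section{Comparison and nondegeneracy}\label{sec:comp}

A \emph{barrier} in a ball $D$ is a family $\phi^i=c^i\phi$, $1\le i\le m$, such that $\phi,c^i\in C^1(\overline D)$, each $c^i$ is either positive or identically zero, and $X^i:=|\nabla\phi^i|^{p-2}\nabla\phi^i\in C^1(\overline D)$. We put $S=\sum_i|\nabla\phi^i|^p$.

\begin{lemma}\label{lem:comp}
Let $\uu$ be a minimizer near $\overline D$, and let $(\phi^i)$ be a barrier in $D$.
\begin{enumerate}[(a)]
\item Suppose that for all $i$ we have $c^i>0$, $\Delta_p\phi^i<0$ in $\{\phi>0\}$, and $u^i\le(\phi^i)_+$ on $\partial D$. Suppose also that
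\[
(p-1)S+p\sum_iu^i\Delta_p\phi^i<Q^p\quad\text{in }\{\phi\le0\}\cap\{|\uu|>0\}.
\]
Then $u^i\le(\phi^i)_+$ in $D$ for all $i$.
\item Suppose that for all $i$ with $c^i>0$ we have $\Delta_p\phi^i>0$ in $\{\phi>0\}$ and $u^i\ge\phi^i$ on $\partial D$. Suppose also that
\[
(p-1)S\ge Q^p\quad\text{in }\{\phi>0\}\cap\{\uu=0\}.
\]
Then $u^i\ge(\phi^i)_+$ in $D$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Young's inequality,
\[
E_i(z):=|z|^p-pX^i\cdot z+(p-1)|\nabla\phi^i|^p\ge0 .
\]
Moreover $E_i(\nabla\phi^i)=0$ and $\sum_iE_i(0)=(p-1)S$. For any competitor $\vv$, integration by parts gives $0\ge J(\uu;D)-J(\vv;D)=\int_DT$, where
\[
T=\sum_i\Big(E_i(\nabla u^i)-E_i(\nabla v^i)-p(u^i-v^i)\Delta_p\phi^i\Big)+Q^p\big(\chi_{\{|\uu|>0\}}-\chi_{\{|\vv|>0\}}\big).
\]
In each case we choose $\vv$ so that $T>0$ a.e.\ on $\{\vv\ne\uu\}$. Since $T=0$ a.e.\ on $\{\vv=\uu\}$, this forces $\vv=\uu$.

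(a) Take $v^i=\min(u^i,(\phi^i)_+)$. A.e.\ in $\{\phi>0\}$, $\nabla v^i$ equals $\nabla u^i$ or $\nabla\phi^i$, so $T\ge-p\sum_i(u^i-v^i)\Delta_p\phi^i$. In $\{\phi\le0\}\cap\{|\uu|>0\}$ we have $\vv=0$, so $T\ge Q^p-(p-1)S-p\sum_iu^i\Delta_p\phi^i$. Both bounds are positive where $\vv\ne\uu$.

(b) Take $v^i=\max(u^i,\phi^i)$, so that $\vv=\uu$ in $\{\phi\le0\}$. In $\{\phi>0\}\cap\{|\uu|>0\}$ we have, as before, $T\ge p\sum_i(v^i-u^i)\Delta_p\phi^i$. In $\{\phi>0\}\cap\{\uu=0\}$ we have $v^i=\phi^i$, and the same bound holds with the additional term $(p-1)S-Q^p\ge0$.
\end{proof}

\begin{lemma}\label{lem:nondeg}
There is a universal $c_0>0$ with the following property. If $\uu$ is a minimizer in $B_r$ with $q\ge1/2$ and $|\uu|\le c_0r$, then $\uu=0$ in $B_{r/2}$.
\end{lemma}

\begin{proof}
Let $r=1$, $p'=p/(p-1)$ and $N=n2^{p'}$. In $D=B_{3/4}$ take
\[
\phi^i=\phi=\sigma\big(e^{-n}-e^{-N|x|^{p'}}\big).
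\]
Then $\{\phi\le0\}=\overline{B_{1/2}}$ and $X^i=(\sigma Np')^{p-1}e^{-N(p-1)|x|^{p'}}x$. Thus $\Delta_p\phi$ has the sign of $n-Np|x|^{p'}$, which is negative for $|x|\ge1/2$. If $|\uu|\le1$, the left side of the displayed condition in Lemma \ref{lem:comp}(a) is at most $C(\sigma^p+\sigma^{p-1})$. So that condition holds for a small universal $\sigma$. It remains to choose $c_0\le1$ below the value of $\phi$ on $\partial D$.
\end{proof}

\section{Local analysis}\label{sec:local}

\begin{definition}
Let $\Aa\in[0,\infty)^m$, $|\Aa|_p=1$, and $|\nu|=1$. We say that $\uu$ is \emph{$\e$-flat} with respect to $(\Aa,\nu)$ if
\[
|u^i-a^i(x\cdot\nu)_+|\le\e\ \text{ in }B_1\text{ for all }i,\qquad \uu=0\ \text{ in }B_1\cap\{x\cdot\nu\le-\e\}.
\]
\end{definition}

Since some $a^i$ is at least $1/m$, an $\e$-flat map satisfies
\begin{equation}\label{eq:pos}
|\uu|>0\quad\text{in }B_1\cap\{x\cdot\nu>m\e\}.
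\end{equation}

\begin{lemma}\label{lem:limit}
Let $\uu_k$ be minimizers in $B_{R_k}$, $R_k\to\infty$, with $0\in\Gamma(\uu_k)$, exponents $p_k\to p$, and weights satisfying $\sup|q_k-1|\to0$. Then a subsequence converges locally uniformly to a Lipschitz minimizer $\uu_0$ in $\bR^n$ with exponent $p$ and weight $1$, and $0\in\Gamma(\uu_0)$.

If $\uu_0=(x\cdot\nu)_+\Aa$, then for every $\e>0$ the maps of the subsequence are eventually $\e$-flat.
\end{lemma}

\begin{proof}
Lemma \ref{lem:lip} gives the convergence, and Lemma \ref{lem:nondeg} gives $0\in\Gamma(\uu_0)$.

Let $\vv$ be a Lipschitz competitor equal to $\uu_0$ outside $B_R$. Let $\zeta$ be a cutoff function supported in $B_{R+t}$ and equal to $1$ in $B_R$. For large $k$, the gradient of $\zeta\vv+(1-\zeta)\uu_k$ is universally bounded outside $B_R$. Comparing $\uu_k$ with this map gives
\[
J_k(\uu_k;B_R)\le J_k(\vv;B_R)+C|B_{R+t}\setminus B_R|,
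\]
where $J_k$ is the functional for $p_k,q_k$. All gradients are bounded, so replacing $(p_k,q_k)$ by $(p,1)$ costs $o(1)$. By lower semicontinuity, letting $k\to\infty$ and then $t\to0$, we get $J(\uu_0;B_R)\le J(\vv;B_R)$.

For a general competitor, approximate $\vv-\uu_0$ in $W^{1,p}$ by Lipschitz maps that agree with it outside sets of small measure \cite[Section 6.6]{EG}. Cutting these off in $B_{R+1}\setminus B_R$, adding $\uu_0$ and taking positive parts reduces the claim to the previous case.

Now let $\uu_0=(x_n)_+\Aa$, so that $\Aa\ne0$. For $\eta\in C_c^\infty$, the derivative at $t=0$ of the energy of $(x_n+t\eta)_+\Aa$ is
\[
p|\Aa|_p^p\int_{\{x_n>0\}}\partial_n\eta+\big(|\Aa|_p^p+p-1\big)\int_{\{x_n=0\}}\eta=(p-1)\big(1-|\Aa|_p^p\big)\int_{\{x_n=0\}}\eta .
\]
Hence $|\Aa|_p=1$. By uniform convergence and Lemma \ref{lem:nondeg}, $\uu_k$ is eventually $\e$-flat with respect to $(\Aa/|\Aa|_{p_k},e_n)$.
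\end{proof}

Let $k^*$ be the least dimension in which the scalar functional $\int|\nabla w|^2+\chi_{\{w>0\}}$ has a nonzero, nonnegative, one-homogeneous global minimizer not of the form $(x\cdot\nu)_+$. It is known that $k^*\ge5$ \cite{AC,CJK,JS}. A recent preprint \cite{O}, which we do not use, gives $k^*=7$.

The next lemma is needed only for part (ii) of Theorem \ref{thm:main}. Its content is known \cite{CSY}, and the first half of the proof is Weiss' argument \cite{W}.

\begin{lemma}\label{lem:cone}
Let $n<k^*$, and let $\uu$ be a minimizer in $\bR^n$ with $p=2$, $q=1$ and $0\in\Gamma(\uu)$. Then $\uu_{r_j}\to(x\cdot\nu)_+\Aa$ locally uniformly for some $r_j\to0$, $\nu$ and $\Aa$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lip}, $W(r)=r^{-n}J(\uu;B_r)-r^{-n-1}\int_{\partial B_r}|\uu|^2$ is bounded. Comparing $\uu$ with the one-homogeneous extension of $\uu|_{\partial B_r}$ gives, for a.e.\ $r$,
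\[
J(\uu;B_r)\le\frac rn\int_{\partial B_r}\Big(\frac{|\uu|^2}{r^2}+|\nabla_\tau\uu|^2+\chi_{\{|\uu|>0\}}\Big),
\]
where $\nabla_\tau$ is the tangential gradient. Therefore
\[
W'(r)\ge r^{-n-2}\int_{\partial B_r}|x\cdot\nabla\uu-\uu|^2 .
\]
So $\int_{B_1}|x|^{-n-2}|x\cdot\nabla\uu-\uu|^2<\infty$. By scaling, a limit $\vv=\lim\uu_{r_j}$ given by Lemma \ref{lem:limit} is one-homogeneous.

Let $\Aa$ be the unit vector in the direction of $\int_{\partial B_1}\vv\ne0$. For $\bb\perp\Aa$, the function $f=\bb\cdot\vv$ has mean zero on $\partial B_1$. It is Lipschitz, one-homogeneous, and harmonic where it is nonzero. Hence $\int_{B_1}|\nabla f|^2=\int_{\partial B_1}f\partial_rf=\int_{\partial B_1}f^2$, that is,
\[
\int_{\partial B_1}|\nabla_\tau f|^2=(n-1)\int_{\partial B_1}f^2 .
\]
This is equality in the Poincar\'e inequality on the sphere, so $f$ is linear. If $f\not\equiv0$, then $|\vv|>0$ a.e., and by \eqref{eq:quasi} each $v^i$ is harmonic in $\bR^n$. Since $v^i\ge0=v^i(0)$, this gives $\vv\equiv0$, a contradiction.

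Thus $\vv=w\Aa$. Testing with multiples of $\Aa$ shows that $w$ minimizes the scalar functional, so $w=(x\cdot\nu)_+$.
\end{proof}

\section{Improvement of flatness}\label{sec:flat}

\begin{proposition}\label{prop:flat}
There are universal $\rho\in(0,1/4]$ and $\e_1>0$ with the following property. Let $0<\e\le\e_1$, and let $\uu$ be an $\e$-flat minimizer in $B_1$ with $0\in\Gamma(\uu)$ and $|q-1|\le\e^2$. Then $\uu_\rho$ is $\rho^{\gamma/2}\e$-flat.
\end{proposition}

\begin{proof}
The radius $\rho$ is chosen in Step 4. Suppose the claim fails for minimizers $\uu_k$ with exponents $p_k\to p$, which are $\e$-flat with respect to $(\Aa_k,e_n)$, where $\e=\e_k\to0$. We may assume that $\Aa_k\to\Aa$ and $a_k^i/\e\to\lambda^i\in[0,\infty]$. Put
\[
I=\{i:a^i>0\},\qquad D=B_{3/4},\qquad L=\Delta+(p-2)\partial_{nn}.
\]
The symbols $o(\cdot)$ and $O(\cdot)$ refer to $k\to\infty$ and are uniform in $x$.

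\medskip\noindent{\bf Step 1:} (Interior limits.)
The functions $h_k^i=(u_k^i-a_k^ix_n)/\e$ satisfy $|h^i_k|\le1$ in $B_1^+$. By \eqref{eq:pos}, $u^i_k$ is $p_k$-harmonic in $\{x_n>m\e\}$. By Lemma \ref{lem:shift}, along a subsequence $h_k^i\to h^i$ in $C^1_{\rm loc}(B_1^+)$, and
\begin{equation}\label{eq:limit}
Lh^i=0\ \text{ if }\lambda^i=\infty,\qquad \Delta_p(\lambda^ix_n+h^i)=0\ \text{ if }\lambda^i<\infty .
\end{equation}
Here the first equation is the limit of \eqref{eq:linear}. It holds in particular for $i\in I$.

Let $j\notin I$. Since $a_k^j\to0$, Lemma \ref{lem:trap} gives
\begin{equation}\label{eq:small}
|h_k^j|\le Kx_n+o(1)\ \text{ in }\overline D\cap\{x_n>0\},\qquad u_k^j=o(\e)\ \text{ in }\overline D\cap\{x_n\le0\}.
\end{equation}
So $h^j$ vanishes continuously on $\{x_n=0\}$, and $h_k^j\to h^j$ uniformly in $B_{1/4}^+$. The odd extension $G^j$ of $h^j$ solves \eqref{eq:limit} in $D$. Since $u_k^j\ge0$ and $G^j$ is odd,
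\begin{equation}\label{eq:smallexp}
u_k^j=(a_k^jx_n+\e G^j)_++o(\e)\quad\text{in }B_{1/4}.
\end{equation}

\medskip\noindent{\bf Step 2:} (The linearized problem.)
On $\partial D\cap\{x_n>0\}$ define
\[
g=\sum_{i\in I}(a^i)^{p-1}h^i,\qquad g^i=h^i-a^ig\quad(i\in I).
\]
Extend $g$ evenly and $g^i$ oddly in $x_n$. These functions are bounded by $m+1$ and smooth off the equator $\partial D\cap\{x_n=0\}$. Also $\sum_I(a^i)^{p-1}g^i=0$, because $|\Aa|_p=1$. Let $G$ and $G^i$ be their Poisson integrals for $L$ in $D$. Then $G$ is even, $G^i$ is odd, and
\begin{equation}\label{eq:sum}
\sum_{i\in I}(a^i)^{p-1}G^i=0 .
\end{equation}

We now modify the data near the equator. Fix a small $\delta>0$ and a sign $\pm$. Let $\zeta$ be a smooth even function of $x_n$ with $0\le\zeta\le1$, $\zeta=0$ for $|x_n|\le\delta$, and $\zeta=1$ for $|x_n|\ge2\delta$. Put $M=m+2/\min_Ia^i$. Let $G_\delta$ and $G_\delta^i$, $i\in I$, solve $Lw=0$ in $D$ with the smooth boundary values
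\[
\zeta g\pm(1-\zeta)M\qquad\text{and}\qquad\zeta g^i .
\]
They are smooth in $\overline D$, $G_\delta$ is even, and the $G_\delta^i$ are odd and satisfy \eqref{eq:sum}. In particular, $G_\delta^i/x_n$ is smooth in $\overline D$. Finally, put
\[
H=G_\delta\pm\delta\omega,\qquad\text{where }\omega=3-x_n-x_n^2\ge1 .
\]
Then
\begin{equation}\label{eq:H}
LH=\mp2(p-1)\delta\ \text{ in }D,\qquad\partial_nH=\mp\delta\ \text{ on }\{x_n=0\}.
\end{equation}
By dominated convergence in the Poisson integral, for either sign,
\begin{equation}\label{eq:delta}
H\to G,\quad G^i_\delta\to G^i\qquad\text{uniformly in }B_{1/4}\text{ as }\delta\to0 .
\end{equation}

\medskip\noindent{\bf Step 3:} (Comparison.)
Consider the barrier $\phi^i=c^i\phi$ given by
\[
\phi=x_n+\e H,\qquad c^i=a_k^i+\e\frac{G^i_\delta}{x_n}\quad(i\in I),\qquad c^j=(a_k^j\pm2K\e)_+\quad(j\notin I).
\]
We claim that for large $k$, Lemma \ref{lem:comp}(a) applies with the upper sign and Lemma \ref{lem:comp}(b) with the lower sign.

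\emph{The equation.} For $i\in I$,
\begin{equation}\label{eq:phi}
\phi^i=a_k^ix_n+\e(a^iH+G_\delta^i)+o(\e)\quad\text{in }C^2(\overline D).
\end{equation}
Hence $\Delta_{p_k}\phi^i=\e(a^i)^{p-1}LH+o(\e)$. Likewise $\Delta_{p_k}\phi=\e LH+o(\e)$, and the $c^j$ are constants. By \eqref{eq:H}, every nonzero component satisfies $\pm\Delta_{p_k}\phi^i<0$ in $\overline D$.

\emph{The gradient condition.} For $j\notin I$ we have $|\nabla\phi^j|^{p_k}=(a_k^j)^{p_k}+o(\e)$, because $a_k^j\to0$ and $p>1$. Adding the remaining components, and using \eqref{eq:phi} and \eqref{eq:sum} for $G^i_\delta$, we get
\[
S=1+p\e\sum_{i\in I}(a^i)^{p-1}\partial_n(a^iH+G^i_\delta)+o(\e)=1+p\e\,\partial_nH+o(\e).
\]
By flatness and \eqref{eq:pos}, the sets $\{\phi\le0\}\cap\{|\uu_k|>0\}$ and $\{\phi>0\}\cap\{\uu_k=0\}$ lie in a strip $|x_n|\le O(\e)$. There $S=1\mp p\delta\e+o(\e)$ by \eqref{eq:H}, while $q_k=1+O(\e^2)$. So $\pm(q_k-S)>0$, as required.

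\emph{The boundary values.} We split $\partial D$ into three parts.
\begin{itemize}
\item Let $x_n\ge\delta$. For $i\in I$, \eqref{eq:phi} and the identity $a^ig+g^i=h^i$ give
\[
\pm(\phi^i-u^i_k)/\e=(1-\zeta)(a^iM\mp h^i)+\delta a^i\omega+o(1)>0 .
\]
For $j\notin I$ with $c^j>0$, \eqref{eq:small} gives
\[
\pm(\phi^j-u_k^j)/\e=2Kx_n\mp h_k^j+o(1)\ge K\delta+o(1)>0 .
\]
\item Let $|x_n|\le\delta$. Here $\pm H\ge M\ge m$, so for $j\notin I$ the required inequality follows from Lemma \ref{lem:trap}. For $i\in I$ we have $c^i=a_k^i$ and $a_k^i(M-1)\ge1$. With the lower sign, $\phi^i\le a^i_kx_n-\e\le u_k^i$. With the upper sign, $\phi^i\ge a_k^i(x_n+\e)+\e\ge u_k^i$ if $x_n>-\e$, and $u_k^i=0$ otherwise.
\item Let $x_n\le-\delta$. Here $\uu_k=0$ and $\phi<0$.
\end{itemize}

This proves the claim. Thus in $D$ we have $u_k^i\le(\phi^i)_+$ with the upper sign and $u_k^i\ge(\phi^i)_+$ with the lower sign. Let $k\to\infty$ and then $\delta\to0$. By \eqref{eq:phi} and \eqref{eq:delta}, in $B_{1/4}$,
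\begin{equation}\label{eq:exp}
\begin{gathered}
u_k^i=\big(a_k^ix_n+\e(a^iG+G^i)\big)_++o(\e),\\
\uu_k=0\quad\text{where }x_n+\e G\le-o(\e).
\end{gathered}
\end{equation}
The first line holds for $i\notin I$ as well, by \eqref{eq:smallexp}. Since $0\in\Gamma(\uu_k)$, we have $H(0)\ge0$ with the upper sign and $H(0)\le0$ with the lower sign. Hence $G(0)=0$.

\medskip\noindent{\bf Step 4:} (The new half-plane solution.)
Put $\xi=\nabla G(0)$, which is orthogonal to $e_n$, and $b^i=\partial_nG^i(0)$ for all $i$. We apply interior estimates for $L$, or Lemma \ref{lem:shift} when $\lambda^i<\infty$. By parity,
\begin{equation}\label{eq:taylor}
|G-\xi\cdot x|+\sum_{i=1}^m|G^i-b^ix_n|\le C_0|x|^{1+\gamma}\quad\text{in }B_{1/4},
\end{equation}
with $C_0$ universal. Fix $\rho\le1/4$ such that $2C_0\rho^{\gamma/2}\le1$.

If $\lambda^i=\infty$, then $a_k^i+\e b^i>0$ for large $k$. If $\lambda^i<\infty$, then $\lambda^ix_n+G^i\ge0$ for $x_n>0$, so $\lambda^i+b^i\ge0$ and $a_k^i+\e b^i\ge-o(\e)$. By \eqref{eq:sum}, $\sum_I(a^i)^{p-1}b^i=0$, so $|\Aa_k+\e\bb|_{p_k}=1+o(\e)$. Therefore we can choose $\Aa_k'\in[0,\infty)^m$ and $\nu_k$ with $|\Aa'_k|_{p_k}=|\nu_k|=1$ and
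\[
\Aa_k'=\Aa_k+\e\bb+o(\e),\qquad\nu_k=e_n+\e\xi+o(\e).
\]
Then $(a_k')^i\,x\cdot\nu_k=a_k^ix_n+\e(a^i\xi\cdot x+b^ix_n)+o(\e)$. By \eqref{eq:exp} and \eqref{eq:taylor}, in $B_\rho$,
\begin{gather*}
|u_k^i-(a_k')^i(x\cdot\nu_k)_+|\le C_0\rho^{1+\gamma}\e+o(\e),\\
\uu_k=0\quad\text{where }x\cdot\nu_k\le-C_0\rho^{1+\gamma}\e-o(\e).
\end{gather*}
So $(\uu_k)_\rho$ is $\rho^{\gamma/2}\e$-flat for large $k$, a contradiction.
\end{proof}

From now on, $\alpha=\frac12\min(\gamma,\beta)$.

\begin{corollary}\label{cor:iter}
Let $\e\le\e_1$, and let $\uu$ be a minimizer in $B_1$ that is $\e$-flat with respect to $(\Aa,\nu)$. Assume that $0\in\Gamma(\uu)$ and $|q(x)-1|\le\e^2|x|^\beta$. Then $0\in\cR_\uu$. Moreover, there is a unit vector $\bar\nu$ with $|\bar\nu-\nu|\le C\e$ such that, in $B_1$,
\[
\uu(x)=0\ \text{ if }x\cdot\bar\nu<-C\e|x|^{1+\alpha},\qquad|\uu(x)|>0\ \text{ if }x\cdot\bar\nu>C\e|x|^{1+\alpha}.
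\]
Here $C=C(n,m,\cP,\beta)$.
\end{corollary}

\begin{proof}
The weight of $\uu_{\rho^l}$ differs from $1$ by at most $(\e\rho^{l\alpha})^2$ in $B_1$. By induction and Proposition \ref{prop:flat}, $\uu_{\rho^l}$ is $\e\rho^{l\alpha}$-flat with respect to some $(\Aa_l,\nu_l)$, with $\nu_0=\nu$. So $0$ is regular.

Comparing $|\uu|_p$ at two consecutive scales gives $|(x\cdot\nu_{l+1})_+-(x\cdot\nu_l)_+|\le C\e\rho^{l\alpha}$ in $B_1$. Hence $\nu_l\to\bar\nu$ and $|\nu_l-\bar\nu|\le C\e\rho^{l\alpha}$. For $\rho^{l+1}\le|x|<\rho^l$, the conclusion follows from the flatness of $\uu_{\rho^l}$ and \eqref{eq:pos}.
\end{proof}

\section{Regularity of the free boundary}\label{sec:FB}

\begin{theorem}\label{thm:main}
Let $\uu$ be a local minimizer of $J$.
\begin{enumerate}[(i)]
\item For every $1<p<\infty$, the set $\cR_\uu$ is relatively open in $\Gamma(\uu)$ and is locally a $C^{1,\alpha}$ graph. The exponent $\alpha\in(0,1)$ depends only on $n$, $p$ and $\beta$.
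\item Let $n<k^*$; this includes $n=2,3,4$. There is $\e_0=\e_0(n,m)>0$ such that $\Gamma(\uu)=\cR_\uu$ whenever $|p-2|<\e_0$. In that case the whole free boundary is locally $C^{1,\alpha}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $\cP=\{p\}$ and let $x_0\in\cR_\uu$. The definition gives $r_k<1$ such that $\uu_{r_k,x_0}$ is within $k^{-2}$ of a function $(x\cdot\nu_k)_+\Aa_k$ in $B_1$. Then $\uu_{r_k/k,x_0}$ is within $1/k$ of the same function in $B_k$. Apply Lemma \ref{lem:limit}, with $R_k=\sqrt k$, to the normalized rescalings at scale $r_k/k$. Their limit has the form $(x\cdot\nu)_+\Aa$. So, for any small $\e>0$, after rescaling and rotating we may assume that $x_0=0$, that $\uu$ is an $\e$-flat minimizer in $B_1$ with $\nu=e_n$, and that $q(0)=1$ and $[q]_{C^{0,\beta}(B_1)}\le\e^2$.

Let $y\in\Gamma(\uu)\cap B_{1/2}$, so that $|y_n|\le m\e$. The normalized rescaling $q(y)^{-1/p}\uu_{1/2,y}$ satisfies the hypotheses of Corollary \ref{cor:iter} with $C\e$ in place of $\e$. Thus $y$ is regular, and there is a unit vector $\nu(y)$ with $|\nu(y)-e_n|\le C\e$ such that, for $|z-y|<1/2$,
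\begin{equation}\label{eq:cone}
\begin{aligned}
\uu(z)&=0&&\text{if }(z-y)\cdot\nu(y)<-C\e|z-y|^{1+\alpha},\\
|\uu(z)|&>0&&\text{if }(z-y)\cdot\nu(y)>C\e|z-y|^{1+\alpha}.
\end{aligned}
\end{equation}

Each vertical segment of the cylinder $Z=\{|x'|<1/8,\ |x_n|<1/8\}$ meets $\Gamma(\uu)$, by flatness. For small $\e$ it does so only once, by \eqref{eq:cone}. So $\Gamma(\uu)\cap Z$ is the graph of a function $f$, and any two of its points satisfy $|(z-y)\cdot\nu(y)|\le C\e|z-y|^{1+\alpha}$. It follows that $f$ is Lipschitz, and that at each $y'$ it differs from an affine function by at most $C\e|z'-y'|^{1+\alpha}$. Hence $f\in C^{1,\alpha}$.

(ii) Take $\cP=[3/2,3]$. If the claim fails, there are local minimizers with exponents $p_k\to2$, each having a free boundary point that is not regular. Their weights have H\"older exponents $\beta_k\le1$. Normalized rescalings at these points, at small enough scales, give minimizers $\vv_k$ in $B_k$ with
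\[
0\in\Gamma(\vv_k)\setminus\cR_{\vv_k},\qquad|q_k(x)-1|\le k^{-2}|x|^{\beta_k}.
\]
By Lemma \ref{lem:limit}, a subsequence converges to a minimizer $\vv$ in $\bR^n$ with $p=2$. By Lemma \ref{lem:cone}, $\vv_{r_j}\to(x\cdot\nu)_+\Aa$ for some $r_j\to0$. Choose $k_j\to\infty$ so that $(\vv_{k_j})_{r_j}$ has the same limit. By Lemma \ref{lem:limit}, these maps are $\e_1$-flat for some large $j$. Since $\e_1$ does not depend on the H\"older exponent, Corollary \ref{cor:iter} gives $0\in\cR_{\vv_{k_j}}$, a contradiction.
\end{proof}

\appendix
\section{Two estimates near a linear function}

\begin{lemma}\label{lem:shift}
Let $\lambda\ge0$ and $|h|\le1$, and let $\lambda x_n+h$ be $p$-harmonic in $B_r(y)$. Then $\|h\|_{C^{1,\gamma}(B_{r/2}(y))}\le C(n,\cP,r)$, independently of $\lambda$. For large $\lambda$, with $V(z)=|z|^{p-2}z$,
\begin{equation}\label{eq:linear}
\rdiv(A\nabla h)=0\ \text{ in }B_{3r/4}(y),\qquad A=\int_0^1DV\big(e_n+t\lambda^{-1}\nabla h\big)\,dt .
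\end{equation}
\end{lemma}

\begin{proof}
We may assume that $B_r(y)=B_1$. For $\lambda\ge1$, (R) applied to $x_n+h/\lambda$ bounds $h/\lambda$ in $C^{1,\gamma}(B_{3/4})$. Since $|h/\lambda|\le1/\lambda$, interpolation gives $|\nabla h|/\lambda\le1/2$ in $B_{3/4}$ once $\lambda$ exceeds a universal $\lambda_0$. The identity $V(e_n+\nabla h/\lambda)-V(e_n)=A\nabla h/\lambda$ then yields \eqref{eq:linear}. The matrix $A$ is uniformly elliptic and bounded in $C^{0,\gamma}$, so the Schauder estimate \cite[Theorem 8.32]{GT} applies. For $\lambda\le\lambda_0$, use (R) directly.
\end{proof}

\begin{lemma}\label{lem:trap}
There is a universal $K$ with the following property. If a minimizer $\uu$ in $B_1$ is $\e$-flat with respect to $(\Aa,e_n)$ and $m\e\le1/8$, then for all $i$,
\[
(a^i-K\e)_+(x_n-m\e)_+\le u^i\le(a^i+K\e)(x_n+\e)_+\quad\text{in }\overline{B_{3/4}}.
\]
\end{lemma}

\begin{proof}
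Fix $y\in\overline{B_{3/4}}$. Let $t=x_n+\e$ for the upper bound and $t=x_n-m\e$ for the lower bound. Put $\psi=|x'-y'|^2+t-\Lambda t^2$. For a large universal $\Lambda\ge2$,
\[
\Delta\psi+(p-2)D^2\psi\,e\cdot e\le2(n+p)-2\Lambda\min(1,p-1)<0\quad\text{for all unit vectors }e .
\]
Let $\tau=1/(4\Lambda)$ and $K=\max(64,2/\tau)$. In the cylinder $Z=\{|x'-y'|<1/8,\ 0<t<\tau\}\Subset B_1$ we have $\psi\ge0$ and $1/2\le\partial_n\psi\le1$. On its top and lateral boundary, $K\psi\ge1$.

The function $a^it+K\e\psi$ has nonvanishing gradient, so it is $p$-superharmonic in $Z$. By flatness it lies above $u^i$ on $\partial Z$. Since $u^i$ is $p$-subharmonic, it lies above $u^i$ in $Z$.

For the lower bound we may assume that $a^i>K\e$. Then $a^it-K\e\psi$ is $p$-subharmonic in $Z$ and lies below $u^i$ on $\partial Z$. By \eqref{eq:pos}, $u^i$ is $p$-harmonic in $Z$, so the inequality holds in $Z$.

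On the line $x'=y'$ we have $\psi\le t$. This gives both bounds at $y$ when $0<t<\tau$. When $t\le0$ or $t\ge\tau$, they follow directly from flatness, since $K\tau\ge1$.
\end{proof}

\end{document}
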